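\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,lmodern}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{rem}{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\Rr}{\mathring{R}}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}

\title[Anisotropic Einstein metrics]{An elementary construction of
anisotropic Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

A hyperbolic space induces a geometric structure on its sphere at
infinity, and one may ask which deformations of this structure still
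come from complete Einstein metrics. Graham and Lee \cite{GL91} treated
small deformations in the real case. Biquard \cite{Biq00} treated the
other cases, for metrics which remain asymptotic to the symmetric space.
Armstrong and Biquard \cite{AB10} then found that over the quaternions
and the octonions every small deformation can be filled, provided that
the model at infinity is allowed to depend on the boundary point. We
give a short and elementary proof of their theorem.

The two cases are handled together. Let
\[
 (p,q)=(4m-4,3)\ \text{ with } m\geq3, \qquad\text{or}\qquad (p,q)=(8,7),
\]
and put $n=p+q$ and $\lambda=-(\frac p4+q)$. The Hopf fibration of $S^n$
has fibres of dimension $q$. Denote by $\cV$ its vertical distribution
and by $\cD_0$ its horizontal distribution. For any distribution $\cD$
of rank $p$, the bracket of vector fields induces the \emph{Levi
bracket} $\ell_x:\Lambda^2\cD_x\to T_xS^n/\cD_x$, which makes
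$\mf n_x=\cD_x\oplus T_xS^n/\cD_x$ a graded nilpotent Lie algebra. Let
$S_x=\setR_+^*\ltimes N_x$ be the extension of the corresponding group
by its dilations.

\begin{theo}[Armstrong--Biquard]\label{th:main}
Fix $0<\alpha<1$. Every smooth distribution $\cD$ on $S^n$ which is
close enough to $\cD_0$ in $C^{3,\alpha}$ is the boundary at infinity of
a complete Einstein metric $h$ on the ball $B^{n+1}$. More precisely,
$\Ric(h)=\lambda h$, and there are metrics $\gamma$ on $\cD$ and
$\eta^2$ on $TS^n/\cD$ such that, in a collar of the boundary $\{t=0\}$,
\begin{equation}\label{eq:infinity}
 h=\frac{dt^2+\eta^2}{t^2}+\frac\gamma t+O(t^{1/2}).
\end{equation}

At each $x\in S^n$, the metric $h$ is asymptotic to Heber's homogeneous
Einstein metric on $S_x$: in suitable coordinates
$(y,z)\in\setR^p\times\setR^q$ centred at $x$, the pullbacks of $h$ by
\[
 \psi_s(t,y,z)=(s^2t,\,sy,\,s^2z)
\]
converge to that metric as $s\to0$, in $C^{2,\alpha}$ on compact sets.
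\end{theo}

In \eqref{eq:infinity}, $\gamma$ is extended by zero on $\cV$, and the
error is measured with respect to $h$. As in \cite{AB10}, the error lies
in the weighted H\"older space $C^{2,\alpha}_{1/2}$. Heber proved that a
simply connected solvable group has at most one standard left invariant
Einstein metric, up to isometry and scale \cite[\S5]{Heb98}. Standard
means that the orthogonal complement of the derived algebra is abelian,
which is automatic for $S_x$. We use this result only to give the limit
its name; the existence of the limit is proved below.

We keep the plan of \cite{AB10}, which is to build an approximate
solution and correct it with the help of a maximum principle. Most of
that paper is devoted to the first step. The curvature of the ansatz is
computed in a moving frame, and the resulting equations on
$(\gamma,\eta^2)$ are embedded in a larger system, whose unknown is a
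quaternionic or octonionic structure on $\cD$. That system is solved
using the codifferential of parabolic geometry and Kostant's theorem.
The extra structure has its own interest, but Theorem \ref{th:main} does
not need it, and we do not construct it. We solve for the two metrics
alone. The nondegeneracy of the equations then comes down to one remark:
\emph{a matrix which anticommutes with the three, or seven, imaginary
units anticommutes with their product $\pm1$, and so is zero.}

The equations themselves are those found by Eberlein and Heber
\cite{EH96}, and by Gordon and Kerr \cite[\S2]{GK01}, for homogeneous
metrics. Reading them as the vanishing of a moment map is an idea of
Heber \cite[\S6]{Heb98}; see also \cite{Lau08,Nik08}. Those works obtain
solutions from real geometric invariant theory. The remark above
replaces that theory here, and it also gives the smooth dependence on
the bracket which the construction requires.

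The article is in two parts. Section \ref{sec:alg} solves the algebraic
problem, and Section \ref{sec:constr} constructs the metric. There a
single rescaling, the one used in \cite{AB10} to describe the
asymptotics, also yields the uniform charts and the error estimate, so
that no expansion of the curvature is needed. The bound on the curvature
term, which \cite{AB10} takes from \cite{Biq00}, follows from a sum of
squares. No lemma of \cite{AB10} or \cite{Biq00} is assumed. We rely on
the classical description of the hyperbolic spaces, on curvature
formulas from \cite{Bes87}, and on Schauder theory for elliptic systems
(interior estimates, regularity, and the Fredholm alternative for the
Dirichlet problem, see \cite[Chapter 6]{Mor66}).

\section{The algebraic problem}\label{sec:alg}

Let $W=\Lambda^2(\setR^p)^*\otimes\setR^q$. We identify a bracket
$\ell\in W$ with a $q$-tuple of skew-symmetric matrices
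$(J_1,\dots,J_q)$, by $\ell(Y,Y')_k=\langle J_kY,Y'\rangle$. Matrices
carry the inner product $\langle J,J'\rangle=\Tr(J^\top J')$, and
$|\ell|^2=\sum|J_k|^2$. Call $\ell$ \emph{balanced} if
\begin{equation}\label{eq:balanced}
 \sum_kJ_k^\top J_k=q\Id,\qquad \langle J_k,J_l\rangle=p\,\delta_{kl}.
\end{equation}
The standard bracket is $\kappa=(I_1,\dots,I_q)$, where the $I_k$ are
the multiplications by the imaginary units on $\mathbb H^{m-1}$ or
$\mathbb O$. They satisfy
\begin{equation}\label{eq:clifford}
 I_kI_l+I_lI_k=-2\delta_{kl}\Id,\qquad I_1\cdots I_q=\pm\Id .
\end{equation}
In particular $\kappa$ is balanced.

Let $\gamma_0$ be the round metric on $\cD_0$, and let $\eta_0^2$ be one
quarter of the round metric on $\cV$. In suitable orthonormal frames,
the Levi bracket of $\cD_0$ is $\kappa$. So we may fix a finite cover of
$S^n$ by open sets, each with a coframe $(\theta_0,\eta_0)$ with values
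in $\setR^p\oplus\setR^q$ and smooth on the closure, for which
$\gamma_0=|\theta_0|^2$, $\eta_0^2=|\eta_0|^2$ and the Levi bracket is
$\kappa$.

A distribution $\cD$ near $\cD_0$ is the graph of a bundle map
$\phi:\cD_0\to\cV$. Throughout the paper
$\eps=\|\phi\|_{C^{3,\alpha}}$ is small, and constants, including those
implied by $O(\cdot)$, are independent of $\cD$. The aim of this section
is the following statement.

\begin{prop}\label{prop:boundary}
There are smooth metrics $\gamma$ on $\cD$ and $\eta^2$ on $TS^n/\cD$,
given on each set of the cover by $\gamma=|\theta|^2$ and
$\eta^2=|\eta|^2$, where the coframe $(\theta,\eta)$ has these
properties:
\begin{enumerate}
\item $\ker\theta=\cV$ and $\ker\eta=\cD$;
\item $(\theta,\eta)=(\theta_0,\eta_0)+O(\eps)$ in $C^{2,\alpha}$;
\item in this coframe, the Levi bracket $\ell_x$ is balanced for all $x$.
\end{enumerate}
\end{prop}

\begin{rema}\label{rema:model}
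A bracket $\ell\in W$ defines a Euclidean Lie algebra
$\setR e_0\oplus\setR^p\oplus\setR^q$, whose nonzero brackets are
\[
 [e_0,Y]=\tfrac12Y,\qquad [e_0,Z]=Z,\qquad [Y,Y']=\ell(Y,Y')
\]
for $Y,Y'\in\setR^p$ and $Z\in\setR^q$. The simply connected group is
$S_\ell=\setR_+^*\ltimes N_\ell$. In exponential coordinates $(y,z)$ on
$N_\ell$, its left invariant metric is
\begin{equation}\label{eq:model}
 g_\ell=\frac{dt^2+|dz+b(y,dy)|^2}{t^2}+\frac{|dy|^2}t
\end{equation}
with $b=-\frac12\ell$. Any other bilinear map $b$ with
$b(Y,Y')-b(Y',Y)=-\ell(Y,Y')$ gives the same metric, as one sees by
taking $z+\frac12b(y,y)$ as a new coordinate.
\end{rema}

The reason for condition (3) is the following known fact
\cite{EH96,GK01}.

\begin{lemm}\label{lem:einstein}
If $\ell$ is balanced, then $\Ric(g_\ell)=\lambda g_\ell$.
\end{lemm}

\begin{proof}
For a left invariant metric with orthonormal basis $(e_i)$, one has
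\cite[7.38]{Bes87}
\begin{multline*}
 \Ric(X,X)=-\tfrac12\sum_i|[X,e_i]|^2-\tfrac12\Tr\big((\ad X)^2\big)\\
 +\tfrac14\sum_{i,j}\langle[e_i,e_j],X\rangle^2-\langle[H,X],X\rangle,
\end{multline*}
where $\langle H,X\rangle=\Tr\ad X$. Here $H=(\frac p2+q)e_0$. Take
$X=\xi e_0+Y+Z$. The terms $\mp\frac12|[e_0,X]|^2$ in the two sums
cancel, which leaves
\[
 \lambda\xi^2-\tfrac12\sum_k|J_kY|^2+\tfrac14\Big|\sum_kZ_kJ_k\Big|^2
 -\big(\tfrac p2+q\big)\big(\tfrac12|Y|^2+|Z|^2\big).
\]
By \eqref{eq:balanced}, this equals $\lambda(\xi^2+|Y|^2+|Z|^2)$.
\end{proof}

We now show that a bracket near $\kappa$ can be balanced by a change of
metrics. Let $\mf p$ be the space of pairs $a=(A,B)$ of trace free
symmetric matrices, of sizes $p$ and $q$. Let $K$ be the stabiliser of
$\kappa$ in $O(p)\times O(q)$.

\begin{lemm}\label{lem:balance}
On a ball around $\kappa$ in $W$ there is a smooth $K$-equivariant map
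$\ell\mapsto(A,B,c)\in\mf p\times\setR_+^*$, sending $\kappa$ to
$(0,0,1)$, such that $c\,e^B\ell(e^{-A}\cdot,e^{-A}\cdot)$ is balanced.
\end{lemm}

\begin{proof}
We have $e^B\ell(e^{-A}\cdot,e^{-A}\cdot)=e^{\pi(a)}\ell$, where
$\pi(a)$ is the symmetric endomorphism of $W$ given by
\[
 (\pi(a)\ell)_k=\sum_lB_{kl}J_l-AJ_k-J_kA .
\]
Define $\mu:W\to\mf p^*$ by
\[
 \mu(\ell)(a)=\langle\pi(a)\ell,\ell\rangle
 =\sum_{k,l}B_{kl}\langle J_k,J_l\rangle
  -2\Big\langle A,\sum_kJ_k^\top J_k\Big\rangle .
\]
Thus $\mu(\ell)=0$ exactly when the matrices $(\langle J_k,J_l\rangle)$
and $\sum J_k^\top J_k$ are scalar. Both have trace $|\ell|^2$, so
$\ell$ is balanced if and only if $\mu(\ell)=0$ and $|\ell|^2=pq$.

The derivative of $a\mapsto\mu(e^{\pi(a)}\kappa)$ at $0$ is the bilinear
form $2\langle\pi(a)\kappa,\pi(a')\kappa\rangle$ on $\mf p$. To see that
it is nondegenerate, suppose that $\pi(a)\kappa=0$, that is,
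\[
 \sum_lB_{kl}I_l=AI_k+I_kA\quad\text{for all }k .
\]
Taking the inner product with $I_l$ and using \eqref{eq:clifford}, we get
\[
 pB_{kl}=-\Tr\big(A(I_kI_l+I_lI_k)\big)=2\delta_{kl}\Tr A=0 .
\]
Hence $B=0$, and $A$ anticommutes with every $I_k$. Since $q$ is odd,
$A$ anticommutes with $I_1\cdots I_q=\pm\Id$, so $A=0$.

By the implicit function theorem, for $\ell$ near $\kappa$ the equation
$\mu(e^{\pi(a)}\ell)=0$ has a unique solution $a$ in a small ball around
$0$, and this solution is smooth in $\ell$. It is equivariant by
uniqueness. Finally take $c=\sqrt{pq}/|e^{\pi(a)}\ell|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boundary}]
On a set of the cover, write $\phi$ as a matrix, so that
$\cD=\ker(\eta_0-\phi\theta_0)$. In the coframe
$(\theta_0,\eta_0-\phi\theta_0)$, the Levi bracket is a smooth function
of the $1$-jet of $\phi$, so it equals $\kappa+O(\eps)$ in
$C^{2,\alpha}$. Apply Lemma \ref{lem:balance} at each point, and set
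\[
 \theta=e^A\theta_0,\qquad \eta=c\,e^B(\eta_0-\phi\theta_0).
\]
The three properties follow. On overlaps, the coframes
$(\theta_0,\eta_0)$ differ by maps with values in $K$. By equivariance
the coframes $(\theta,\eta)$ differ by the same maps, so $|\theta|^2$
and $|\eta|^2$ are globally defined.
\end{proof}

\section{Construction of the filling}\label{sec:constr}

Let $M$ be the ball, with polar coordinates $(r,x)$, $0\le r<\infty$, and
put $t=e^{-r}$. The hyperbolic metric with sectional curvature in
$[-1,-\frac14]$ is
\begin{equation}\label{eq:hyp}
 g_0=dr^2+4\sinh^2(\tfrac r2)\,\gamma_0+4\sinh^2(r)\,\eta_0^2 .
\end{equation}
Writing $\cE(g)=\Ric(g)-\lambda g$, we have $\cE(g_0)=0$. Replace
$(\gamma_0,\eta_0^2)$ by the metrics of Proposition \ref{prop:boundary}
to obtain
\begin{equation}\label{eq:ansatz}
 g_\cD=\frac{dt^2}{t^2}+\frac{(1-t)^2}t\,\gamma
       +\frac{(1-t^2)^2}{t^2}\,\eta^2 .
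\end{equation}
Fix a cutoff function $\chi(r)$, equal to $0$ for $r\le1$ and to $1$ for
$r\geq2$. Our approximate solution is the smooth complete metric
\[
 g=\chi g_\cD+(1-\chi)g_0 .
\]
For $\cD=\cD_0$ it is $g_0$. Denote by $g_x$ the metric $g_{\ell_x}$ on
$S_x$, which is Einstein by Lemma \ref{lem:einstein}.

\begin{lemm}\label{lem:rescale}
\textup{(i)} Each $x\in S^n$ is the centre of coordinates $(y,z)$ in
which $\psi_s^*g=g_x+O(s)$, in $C^{2,\alpha}$ on compact sets.

\textup{(ii)} Each $P\in M$ is the centre of a chart, defined on a
Euclidean ball of radius $\frac12$, in which the following hold
uniformly in $P$. The matrices $g$ and $g^{-1}$ are bounded in
$C^{2,\alpha}$; the metric $g$ differs by $O(\eps)$ in $C^{2,\alpha}$
from a metric locally isometric to $g_0$; and
\[
 \|\cE(g)\|_{C^\alpha}\le C\eps\,e^{-r(P)/2}.
\]
\end{lemm}

\begin{proof}
Choose a set of the cover which contains a ball of fixed radius around
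$x$. Identify $T_xS^n$ with $\setR^p\oplus\setR^q$ by
$(\theta,\eta)_x$, and use the exponential map of the round sphere to
define $(y,z)$. Then
\[
 \theta=dy+\theta',\qquad \eta=dz+b(y,dy)+\eta',
\]
where the coefficients of $\theta'$ and $\eta'$ vanish at $0$, and the
bilinear map $b$ is chosen so that the coefficients of $dy$ in $\eta'$
also have vanishing first $y$-derivatives at $0$. Since $d\eta=-\ell_x$
on $\cD_x$, formula \eqref{eq:model} with this $b$ is the metric $g_x$.
By Proposition \ref{prop:boundary}, the triple $(b,\theta',\eta')$ is
bounded in $C^{2,\alpha}$, uniformly in $x$, and differs by $O(\eps)$
from the triple obtained at $x$ from $\cD_0$. (The two coordinate
systems differ by a linear map $\Id+O(\eps)$, and $(\theta_0,\eta_0)$ is
smooth.)

Fix a compact convex domain $\Omega\subset\setR_+^*\times\setR^n$, and
let $s\le s_0$, with $s_0$ small depending only on $\Omega$. If a
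function $f(y,z)$ vanishes at $0$, Taylor's formula gives
\[
 \|f\circ\psi_s\|_{C^{2,\alpha}(\Omega)}\le Cs\|f\|_{C^{2,\alpha}},
\]
and $s$ improves to $s^2$ if also $\partial_yf(0)=0$. Therefore
\[
 \theta'\mapsto\theta_s=s^{-2}\psi_s^*\theta',\qquad
 \eta'\mapsto\eta_s=s^{-3}\psi_s^*\eta'
\]
are linear maps into $C^{2,\alpha}(\Omega)$, bounded independently of
$s$. From \eqref{eq:ansatz},
\begin{align*}
 \psi_s^*g={}&\frac{dt^2}{t^2}+\frac{(1-s^2t)^2}t\,|dy+s\theta_s|^2\\
 &+\frac{(1-s^4t^2)^2}{t^2}\,|dz+b(y,dy)+s\eta_s|^2
 \;=\;g_x+sw,
\end{align*}
where $w$ is polynomial in $s$, $t^{\pm1}$, $y$, $b$, $\theta_s$ and
$\eta_s$. So the pair $(g_x,w)$ is bounded in $C^{2,\alpha}(\Omega)$,
and differs by $O(\eps)$ from the pair obtained from $\cD_0$. In
particular (i) holds.

Since $\cE(g_x)=0$, we have
\[
 \cE(\psi_s^*g)=s\int_0^1d\cE_{g_x+\tau sw}(w)\,d\tau .
\]
The tensor $\cE$ is a smooth function of the $2$-jet of the metric, and
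the metrics $g_x+\tau sw$ are uniformly positive. Hence the integral is
a Lipschitz function of $(g_x,w)$, from $C^{2,\alpha}$ to $C^\alpha$,
uniformly in $s$. It vanishes for $\cD_0$, because $g_0$ is Einstein.
Thus
\[
 \|\cE(\psi_s^*g)\|_{C^\alpha(\Omega)}\le C\eps s .
\]

Now take for $\Omega$ the ball of radius $\frac12$ around $(1,0,0)$.
Then $\psi_s$ is a chart centred at the point $P$ above $x$ with
$e^{-r(P)/2}=s$, and we have proved (ii) for all $P$ outside a fixed
compact set. On a fixed compact set, $g=g_0+O(\eps)$ in $C^{2,\alpha}$,
so the normal coordinates of $g_0$ serve for the remaining points.
\end{proof}

For $k=0,2$, let $C^{k,\alpha}_{1/2}$ be the Banach space of symmetric
$2$-tensors with finite norm
\[
 \|u\|_k=\sup_{P\in M}e^{r(P)/2}\,
 \|u\|_{C^{k,\alpha}(\text{chart at }P)} .
\]
The function $r$ has bounded oscillation on the charts. The changes of
charts are isometries between metrics bounded in $C^{2,\alpha}$, so they
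are bounded in $C^{3,\alpha}$, by the transformation rule for
Christoffel symbols. In particular, halving the radius of the charts
gives equivalent norms.

Let $\Rr$ be the usual self-adjoint action of the curvature on symmetric
$2$-tensors. If $u$ has eigenvalues $u_i$ in an orthonormal basis
$(e_i)$, and $\sec$ denotes sectional curvature, then
\begin{equation}\label{eq:Rr}
 \langle\Rr u,u\rangle=\sum_{i\neq j}\sec(e_i,e_j)\,u_iu_j .
\end{equation}
All we need to know about the operator $L=\nabla^*\nabla-2\Rr$ of the
metric $g$ is that it is onto, with a uniform bound.

\begin{lemm}\label{lem:linear}
For every $f\in C^{0,\alpha}_{1/2}$ there is $u\in C^{2,\alpha}_{1/2}$
with $Lu=f$ and $\|u\|_2\le C\|f\|_0$.
\end{lemm}

We first deduce the theorem, using the Bianchi gauge as in
\cite{Biq00,AB10}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\delta^*$ be the symmetrised covariant derivative on $1$-forms, let
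$\delta$ be its adjoint, and put $\beta_gu=\delta_gu+\frac12d\Tr_gu$.
Consider
\[
 \Phi(u)=2\cE(g+u)+2\delta^*_{g+u}\beta_gu .
\]
The variation formula for the Ricci tensor \cite[1.174]{Bes87} reads
\[
 2\,d\Ric_g(v)=Lv+\Ric\circ\,v+v\circ\Ric-2\delta_g^*\beta_gv ,
\]
so $d\Phi_0(v)=Lv+\cE(g)\circ v+v\circ\cE(g)$. In each chart, $\Phi(u)$
is a fixed smooth function of the $2$-jets of $g$ and $u$. As the weight
$e^{r/2}$ is at least $1$, Lemma \ref{lem:rescale} gives
$\|\Phi(0)\|_0\le C\eps$ and, for small $\|u\|_2$ and $\|v\|_2$,
\[
 \|\Phi(u+v)-\Phi(u)-Lv\|_0\le C(\eps+\|u\|_2+\|v\|_2)\,\|v\|_2 .
\]
We use the iteration of Graves \cite{Gra50}. Start from $u_0=0$, solve
$Lv_j=-\Phi(u_j)$ by Lemma \ref{lem:linear}, and set $u_{j+1}=u_j+v_j$.
For small $\eps$, induction gives
$\|\Phi(u_j)\|_0\le2^{-j}\|\Phi(0)\|_0$ and
$\|v_j\|_2\le C2^{-j}\eps$. So $u_j$ converges to a solution of
$\Phi(u)=0$ with $\|u\|_2=O(\eps)$. This quasilinear system has smooth
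coefficients, and its principal part is close to that of
$\nabla^*\nabla$, so $u$ is smooth.

The metric $h=g+u$ is complete, and $\Ric(h)=\lambda h+O(\eps)$ is
negative definite. Put $\omega=\beta_gu$ and apply $\beta_h$ to the
equation $\Phi(u)=0$. The Bianchi identity says that $\beta_h\cE(h)=0$,
so, after commuting derivatives,
\[
 0=2\beta_h\delta_h^*\omega=\nabla_h^*\nabla_h\omega-\Ric_h(\omega).
\]
Hence $|\omega|_h^2$ is strictly subharmonic wherever it is positive. It
tends to $0$ at infinity, so $\omega=0$. Therefore $\cE(h)=0$.

Finally, \eqref{eq:infinity} follows from \eqref{eq:ansatz} and
$u\in C^{2,\alpha}_{1/2}$. Since $\psi_s^*e^{-r/2}=s\sqrt t$, we also
have $\psi_s^*u=O(s)$ in $C^{2,\alpha}$ on compact sets. By Lemma
\ref{lem:rescale}(i), $\psi_s^*h=g_x+O(s)$, and $g_x$ is a left
invariant Einstein metric on $S_x$.
\end{proof}

It remains to prove Lemma \ref{lem:linear}, for which we need an upper
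bound on $\Rr$. The spectrum of $\Rr$ on rank one symmetric spaces is
known (see \cite{BK78} and \cite[I.4]{Biq00}), but the bound can be seen
directly.

\begin{lemm}\label{lem:curv}
The hyperbolic metric $g_0$ satisfies $\langle\Rr u,u\rangle\le|u|^2$.
\end{lemm}

\begin{proof}
By homogeneity we may work at the origin. For a unit vector $e$, let
$\Pi_e$ be the orthogonal projection onto the $(q+1)$-plane spanned by
the Hopf fibre through $e$. By \eqref{eq:hyp}, the Jacobi operator
$R(\cdot,e)e$ is $-1$ on $\cV_e$ and $-\frac14$ on $(\cD_0)_e$. So for
all unit vectors $e$ and $e'$,
\[
 \langle R(e',e)e,e'\rangle
 =\langle e,e'\rangle^2-\tfrac14-\tfrac34|\Pi_ee'|^2 .
\]
The left side is symmetric in $e$ and $e'$. Hence
$|\Pi_ee'|^2=|\Pi_{e'}e|^2$, and this number does not change when $e'$
moves in its fibre. Averaging over an orthonormal basis of the image of
$\Pi_{e'}$ gives $|\Pi_ee'|^2=\langle\Pi_e,\Pi_{e'}\rangle/(q+1)$. Then
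\eqref{eq:Rr} becomes
\[
 \langle\Rr u,u\rangle=|u|^2-\frac14(\Tr u)^2
 -\frac3{4(q+1)}\Big|\sum_iu_i\Pi_{e_i}\Big|^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Write $\Delta=\Tr_g\nabla d$. For small $\eps$, the metric $g$ satisfies
\begin{equation}\label{eq:two}
 \Rr\le\tfrac54,\qquad \Delta r\geq7 .
\end{equation}
The first inequality follows from Lemmas \ref{lem:rescale}(ii) and
\ref{lem:curv}. For the second, note that $\Delta r$ equals
$\frac p2\coth\frac r2+q\coth r$, up to an error $O(\eps)$ supported in
$\{1\le r\le2\}$, and that $\frac p2+q\geq7$.

Suppose that $Lu=f$ on $M_j=\{r\le j\}$, with $u=0$ on the boundary. We
claim that
\begin{equation}\label{eq:C0}
 \sup_{M_j}e^{r/2}|u|\le2\sup_{M_j}e^{r/2}|f| .
\end{equation}
If $u\neq0$, then $e^r|u|^2$ attains its maximum $c>0$ at an interior
point $P$. This point is not the origin, since there the one-sided
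derivatives in two opposite unit directions would have sum $2|u|^2>0$.
The function $|u|^2-ce^{-r}$ has a maximum at $P$, equal to $0$. As
$|dr|=1$, \eqref{eq:two} gives, at $P$,
\[
 \Delta|u|^2\le c\,\Delta e^{-r}=(1-\Delta r)|u|^2\le-6|u|^2 .
\]
On the other hand,
\[
 \Delta|u|^2=2|\nabla u|^2-4\langle\Rr u,u\rangle-2\langle f,u\rangle
 \geq-5|u|^2-2|f||u| .
\]
So $|u|\le2|f|$ at $P$, which proves \eqref{eq:C0}.

In particular the Dirichlet problem for $L$ on $M_j$ has no kernel. By
the Fredholm alternative, it has a solution
$u_j\in C^{2,\alpha}(M_j)$ for the given $f$. If the chart at a point
$P$ lies in $M_j$, then \eqref{eq:C0} and the interior Schauder estimate
bound the $C^{2,\alpha}$ norm of $u_j$ on the ball of half the radius by
$Ce^{-r(P)/2}\|f\|_0$. The constant is uniform by Lemma
\ref{lem:rescale}(ii). A subsequence of $(u_j)$ therefore converges in
$C^2$ on compact sets, and the limit satisfies $Lu=f$ and
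$\|u\|_2\le C\|f\|_0$.
\end{proof}

\begin{rem}
The relation $I_1\cdots I_q=\pm\Id$ is what separates the quaternions
and the octonions from the complex numbers. For $q=1$ there are nonzero
symmetric matrices anticommuting with $I_1$. They are the infinitesimal
deformations of the almost CR structure, which is why, in the complex
case, the distribution alone does not determine the conformal class at
infinity.
\end{rem}

\end{document}
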